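\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}

\begin{document}

\title{\Large\bf A short classification of Miyamoto's $\BZ_3$-orbifolds\\[1.5mm]
of Niemeier lattice vertex operator algebras}
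\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishii, Sagaki, and Shimakura classified the automorphisms of Niemeier
lattices that can be used in Miyamoto's $\BZ_3$-orbifold construction,
and determined which of them give non-lattice vertex operator algebras.
We give a short proof of both results, with no machine computation and
no calculation in glue codes. The main step writes every automorphism of
order $3$ as a diagram automorphism times commuting rotations of root
subsystems of type $A_2$.
\end{abstract}

\section{Introduction.}

Miyamoto \cite{M} attached a holomorphic vertex operator algebra (VOA)
$\tV_L^\tau$ of central charge $24$ to each Niemeier lattice $L$ with an
automorphism $\tau$ of order $3$ whose fixed-point lattice $L^\tau$ has
rank divisible by $6$. Two such pairs in \cite{M}, and five more in
\cite{SS}, were shown to give VOAs that are not lattice VOAs:
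\[
\begin{array}{c|c|c|c|c}
\tau & \text{Root system of } L & \rank L^\tau & (\tV_L^\tau)_1 & \text{Ref.}\\ \hline\hline
\sigma_1 & A_2^{12} & 6 & A_{2,3}^6 & \text{\cite{SS}}\\
\sigma_2 & D_4^{6} & 0 & A_{2,3}^6 & \text{\cite{SS}}\\
\sigma_3 & D_4^{6} & 6 & E_{6,3}G_{2,1}^3 & \text{\cite{SS}}\\
\sigma_4 & D_4^{6} & 6 & A_{5,3}D_{4,3}A_{1,1}^3 & \text{\cite{SS}}\\
\sigma_5 & A_5^4D_4 & 6 & A_{5,3}D_{4,3}A_{1,1}^3 & \text{\cite{SS}}\\
\sigma_6 & E_6^{4} & 6 & E_{6,3}G_{2,1}^3 & \text{\cite{M}}\\
\sigma_7 & \emptyset\ \text{(Leech lattice $\Lambda$)} & 0 & \{0\} & \text{\cite{M}}
\end{array}
\]
Ishii, Sagaki, and Shimakura \cite{ISS} proved that this list is
complete. Our aim is a simpler proof of their two main theorems, which we
summarize here and state in full in \S\ref{sec:lat} and \S\ref{sec:voa}.
Write $W$ for the Weyl group of $L$.

\begin{ithm}[Theorem~\ref{thm:lat}]
As $L$ runs over the Niemeier lattices, the elements
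$\tau\in\Aut L\setminus W$ of order $3$ with $\rank L^\tau=0$, $6$, $12$,
$18$ form $2$, $6$, $11$, $0$ conjugacy classes, respectively. If
$L\ne\Lambda$ and the rank is $0$ or $6$, then $\tau$ is conjugate to one
of $\sigma_1,\dots,\sigma_6$.
\end{ithm}

\begin{ithm}[Theorem~\ref{thm:voa}]
Let $\tau\in\Aut L$ have order $3$, with $\rank L^\tau\in6\BZ$. If
$\tau\in W$, then $\tV_L^\tau$ is a Niemeier lattice VOA. If
$\tau\notin W$, then either $\tau$ is conjugate to one of
$\sigma_1,\dots,\sigma_7$, or $\tV_L^\tau\cong V_L$.
\end{ithm}

The proof in \cite{ISS} first lists the classes of order $3$ for the root
lattices $A_n$, $D_n$, and $E_6$, and then assembles them in four separate
conjugacy arguments. It uses explicit glue vectors, and machine
computations for $\Aut D_4$, $\Aut E_6$, $AGL_3(2)$, and $3.\FS_6$. Three
further arguments identify the orbifold when $\rank L^\tau=12$. We replace
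these steps by three observations.
\begin{enumerate}[(a)]
\item If a root $\alpha$ is orthogonal to $L^\tau$, then $\alpha$ and
$\tau\alpha$ span a subsystem of type $A_2$, and its rotation can be split
off from $\tau$. Repeating this leaves a diagram automorphism $h$
(Lemma~\ref{lem:factor}).
\item The element $h$ also acts on a copy of the Leech lattice. Comparing
traces shows that it fixes $0$ or $6$ simple roots if $h\neq1$
(Lemma~\ref{lem:six}).
\item If $\tau\notin W$ and $\rank L^\tau=12$, then the root systems of
$V_L$ and $\tV_L^\tau$ have the same projection to the fixed space, and
this projection determines them (Proposition~\ref{prop:twelve}).
\end{enumerate}
The only substantial input not already used in \cite{ISS} is the classical
``holy construction'' of the Leech lattice, which we need just for (b).

Several ingredients come from earlier work. For $\tau\in W$, observation
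(a) is the order $3$ case of Carter's description of conjugacy classes in
Weyl groups \cite{C}. Transferring automorphisms to $\Lambda$ by the holy
construction is a known device; see, for example, Mongardi \cite{Mo}.
From \cite{ISS} we keep the lifting of conjugacy classes through a kernel
of order $2$, the argument for $\Lambda$ in rank $6$, the dimension count
$12+6+6$ in rank $12$, and the idea of describing the fixed-point Lie
algebra in two ways.

Among later papers, Chenevier \cite{Ch} computes the characteristic
polynomials of all automorphisms of Niemeier lattices, and H\"ohn and
M\"oller \cite{HM} classify, partly by computer, another family of
automorphisms of the VOAs $V_L$. Lam and Shimakura \cite{LS} prove that
each nonzero Lie algebra in the table above determines its VOA. Volpato
\cite[Theorem~2]{V} has recently given a general criterion for a
holomorphic VOA to be isomorphic to its orbifold. Combined with
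\cite[Lemma~2.2.2]{SS}, it gives another route to
Proposition~\ref{prop:twelve}, through the fusion rules of $V_L^\tau$ and
an auxiliary simple current extension; it does not classify the
automorphisms. We use none of these later results.

We collect the facts on lattices and root systems in \S\ref{sec:review},
and classify the automorphisms in \S\ref{sec:lat}. After recalling the
orbifold construction in \S\ref{sec:orb}, we determine the VOAs in
\S\ref{sec:voa}.

\paragraph{List of Notation.}
\begin{center}\small
\begin{tabular}{p{22mm}p{120mm}}
$\FS_n$, $\FA_n$ & the symmetric and alternating groups of degree $n$.\\
$\Delta$, $\Pi$ & the roots (vectors of norm $2$) of $L$, and a base of $\Delta$.\\
$W(X)$ & the Weyl group of a root system $X$; thus $W=W(\Delta)$.\\
$H$ & the stabilizer of $\Pi$ in $\Aut L$.\\
$X^\theta$ & the set of elements of $X$ fixed by $\theta$.\\
$\pi_\theta$ & the projection $(1+\theta+\theta^2)/3$ onto the fixed space,
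for $\theta^3=1$.
\end{tabular}
\end{center}

\section{Review of lattices and root systems.}\label{sec:review}

\subsection{Niemeier lattices.}\label{subsec:niemeier}

Let $L$ be a Niemeier lattice, that is, an even unimodular
positive-definite lattice of rank $24$. It is determined by its root
system $\Delta$, and the possible $\Delta$ are listed in
\cite[Table~16.1]{CS}. We have $\Aut L=W\rtimes H$.

For $L=\Lambda$ we have $\Delta=\emptyset$ and $H=\Aut\Lambda$. By
\cite{ATLAS}, this group has four conjugacy classes of elements of
order $3$:
\begin{equation}\label{eq:leech}
\begin{array}{c||c|c|c|c}
\text{trace of } \tau & -12 & -3 & 0 & 6\\ \hline
\rank\Lambda^\tau & 0 & 6 & 8 & 12
\end{array}
\end{equation}

Now let $L\ne\Lambda$. Then $\Pi$ is a basis of $L\otimes\BR$, and all
irreducible components of $\Delta$ have the same Coxeter number $n$. Let
$\rho$ be half the sum of the positive roots. The holy construction is the
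following statement.

\begin{thm}[{\cite[Chapter~24]{CS}, \cite{B}}]\label{thm:holy}
Let $S$ consist of the simple roots, the negatives of the highest roots of
the components, and the vectors of norm $2+2/n$ in $\rho/n+L$. The
integral combinations of elements of $S$ with coefficient sum zero form a
lattice in $L\otimes\BR$ isometric to $\Lambda$.
\end{thm}

Let $G_1(L)$ be the kernel, and $G_2(L)$ the image, of the action of $H$
on the set of components of $\Delta$. We need the following cases from
\cite[Chapter~16, \S1, and Chapter~18, \S4]{CS}; each $G_2(L)$ acts in its
natural permutation representation.
\begin{equation}\label{eq:groups}
\begin{array}{c||c|c|c|c|c|c|c|c}
\Delta & A_1^{24} & A_2^{12} & A_3^8 & A_6^4 & D_6^4 & E_6^4 & A_5^4D_4 & D_4^6\\ \hline\hline
|G_1(L)| & 1&2&2&2&1&2&2&3\\ \hline
G_2(L) & M_{24}&M_{12}&AGL_3(2)&\FA_4&\FS_4&\FS_4&\FS_4&\FS_6
\end{array}
\end{equation}
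In each of $M_{24}$, $M_{12}$, $AGL_3(2)$, and $\FS_4$, the elements of
order $3$ with a fixed point form one conjugacy class. For the Mathieu
groups see \cite{ATLAS}; the other two groups have Sylow $3$-subgroups of
order $3$, and contain an $\FS_3$ fixing a point. In $\FA_4$ there are two
such classes.

About $\sigma_1,\dots,\sigma_7$ we need only the table in the Introduction
and the following features of their definitions in \cite{M,SS}. The
elements $\sigma_1,\sigma_4,\sigma_5,\sigma_6$ move some components of
$\Delta$. The elements $\sigma_2,\sigma_3$ stabilize every component, and
act nontrivially on each $D_4^*/D_4$. In particular, no $\sigma_i$ lies
in $W$.

\subsection{Diagram automorphisms.}\label{subsec:diagram}

Let $\Gamma$ be a root system, possibly empty, whose roots have norm $2$.
Let $\theta$ be an isometry preserving $\Gamma$, with $\theta^3=1$. Then
\begin{equation}\label{eq:base}
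\theta \text{ preserves a base of }\Gamma
\iff \pi_\theta(\alpha)\ne0 \text{ for all }\alpha\in\Gamma.
\end{equation}
Indeed, if $\theta$ preserves a base, then $\alpha$, $\theta\alpha$,
$\theta^2\alpha$ have the same sign. Conversely, if no
$\pi_\theta(\alpha)$ vanishes, then a generic fixed vector is orthogonal
to no root, and $\theta$ preserves its Weyl chamber.

Suppose that $\theta$ preserves a base. The only connected Dynkin diagram
with a symmetry of order $3$ is $D_4$, so each orbit of components is of
one of three kinds:
\begin{equation}\label{eq:fold}
\begin{array}{l||c|c|l}
\text{orbit} & \text{fixed simple roots} & \text{fixed roots} & \text{image under }\pi_\theta\\ \hline\hline
X,\ \text{fixed pointwise} & \rank X & X & X,\ \text{norm } 2\\
X^3,\ \text{permuted} & 0 & \emptyset & X,\ \text{norm } 2/3\\
D_4,\ \text{with triality} & 1 & A_2 & G_2,\ \text{norms } 2,\,2/3
\end{array}
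\end{equation}
The images of distinct orbits are orthogonal, so they are the irreducible
components of the root system $\pi_\theta(\Gamma)$. The norms in such a
component tell us its row in \eqref{eq:fold}. Hence:

\begin{lem}\label{lem:unfold}
If $\theta$ preserves a base, then the set $\pi_\theta(\Gamma)$, with its
inner products, determines $\Gamma$ up to isomorphism. \qed
\end{lem}

\subsection{Subsystems of type $A_2$.}

Let $\Gamma$ be as above. A \emph{rotation} of a subsystem
$R\subset\Gamma$ of type $A_2$ is one of the two elements of order $3$ in
$W(R)\cong\FS_3$. A \emph{$k$-fold rotation in $\Gamma$} is a product of
rotations of $k\ge0$ mutually orthogonal subsystems of type $A_2$. Let
$m(\Gamma)$ be the largest possible $k$. It is additive over the
components of $\Gamma$.

\begin{lem}\label{lem:A2}
All $m(\Gamma)$-fold rotations in $\Gamma$ are conjugate under
$W(\Gamma)$. Moreover, $m(A_n)=\lfloor (n+1)/3\rfloor$,
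$m(D_n)=\lfloor n/3\rfloor$, and $m(E_6)=3$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is irreducible of rank at least $2$. A
subsystem $R$ of type $A_2$ contains all roots in its plane, so it is
conjugate to the subsystem given by an edge of the Dynkin diagram
\cite[Chapter~VI, \S1.7, Proposition~24]{Bo}. Adjacent edges give
conjugate subsystems, as one sees in $A_3$, and the two rotations of $R$
are conjugate in $W(R)$. So we may prescribe $R$ and the first factor.
The other factors form a rotation of maximal size in $\Gamma\cap R^\perp$,
whose Weyl group fixes $R$ pointwise. The first assertion follows by
induction, and $m(\Gamma)=1+m(\Gamma\cap R^\perp)$.

For $A_n$ and $D_n$, take $R=\{e_i-e_j\mid i\ne j,\ i,j\le3\}$ in the usual
coordinates; then $\Gamma\cap R^\perp$ is $A_{n-3}$ and $D_{n-3}$,
respectively (possibly empty). Finally, $E_6$ has rank $6$ and contains
$A_2^3$.
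\end{proof}

\section{Classification of the automorphisms.}\label{sec:lat}

\subsection{Main result of \S\ref{sec:lat}.}

Call $\tau\in\Aut L$ \emph{admissible} if it has order $3$, lies outside
$W$, and satisfies $\rank L^\tau\in6\BZ$. Let $\CC_r$ be the set of
conjugacy classes of admissible elements with $\rank L^\tau=r$.

\begin{thm}[\cite{ISS}]\label{thm:lat}
Admissible elements exist only for the root systems in the following table,
which gives the numbers of their classes.
\begin{equation}\label{eq:main}
\begin{array}{c||c|c|c|c|c|c|c|c|c}
\Delta & \emptyset & A_1^{24} & A_2^{12} & A_3^8 & A_6^4 & D_6^4 & E_6^4 & A_5^4D_4 & D_4^6\\ \hline\hline
\#\CC_0 &1&0&0&0&0&0&0&0&1\\ \hline
\#\CC_6 &1&0&1&0&0&0&1&1&2\\ \hline
\#\CC_{12} &1&1&1&1&2&1&1&1&2\\ \hline
\#\CC_{18} &0&0&0&0&0&0&0&0&0
\end{array}
\end{equation}
Suppose that $L\ne\Lambda$ and that $\tau$ is admissible. If $\tau$
stabilizes every component of $\Delta$, then $\Delta=D_4^6$. If
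$\rank L^\tau\in\{0,6\}$, then $\tau$ is conjugate to one of
$\sigma_1,\dots,\sigma_6$.
\end{thm}

\subsection{Reduction to diagram automorphisms.}

Let $h\in H$ satisfy $h^3=1$, and let $c$ be a $k$-fold rotation in
$\Delta^h$. The product $hc$ rotates $k$ orthogonal planes inside the fixed
space of $h$, and agrees with $h$ on their orthogonal complement. So
$(hc)^3=1$, and the fixed space of $hc$ consists of the $h$-fixed vectors
orthogonal to these planes. In particular,
\begin{equation}\label{eq:rank}
\rank L^{hc}=\rank L^h-2k .
\end{equation}

\begin{lem}\label{lem:factor}
Every $\tau\in\Aut L$ with $\tau^3=1$ is conjugate under $W$ to such a
product $hc$.
\end{lem}

\begin{proof}
We use descending induction on $\rank L^\tau$. If $\pi_\tau$ kills no
root, then $\tau$ preserves a base by \eqref{eq:base}. It is then conjugate
under $W$ to an element of $H$, and we take $k=0$.

Otherwise $\alpha+\tau\alpha+\tau^2\alpha=0$ for some root $\alpha$. Then
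$R=\{\pm\alpha,\pm\tau\alpha,\pm\tau^2\alpha\}$ is a subsystem of type
$A_2$, and $\tau$ agrees on its plane with a rotation $c_R$ of $R$. The
element $\tau'=\tau c_R^{-1}$ is the identity on this plane and equals
$\tau$ on $R^\perp$. Hence $\tau'^3=1$ and
$\rank L^{\tau'}=\rank L^\tau+2$. By induction, after conjugating by an
element of $W$, we have $\tau'=hc'$ as above. Since $\tau'$ fixes $R$
pointwise, $R$ lies in $\Delta^h$ and is orthogonal to the planes of $c'$.
So $\tau=h(c'c_R)$ has the required form.
\end{proof}

\subsection{Diagram automorphisms of order $3$.}

In this subsection $L\ne\Lambda$. Call $h\in H$ \emph{special} if it has
order $3$ and stabilizes at least one component of $\Delta$.

\begin{lem}\label{lem:six}
A special element $h$ fixes exactly $6$ simple roots, and $\rank L^h=12$.
\end{lem}

\begin{proof}
Since $h$ permutes the basis $\Pi$, its trace is the number of simple roots
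that it fixes. This number is positive by \eqref{eq:fold}. But $h$
preserves the set $S$ in Theorem~\ref{thm:holy}, so it is an automorphism
of order $3$ of a Leech lattice. Now apply \eqref{eq:leech}.
\end{proof}

\begin{prop}\label{prop:special}
The conjugacy classes in $H$ of special elements $h$ are as follows.
\begin{equation}\label{eq:special}
\begin{array}{c||c|c|c|c|c|c|c|c|c}
\Delta & A_1^{24} & A_2^{12} & A_3^8 & A_6^4 & D_6^4 & E_6^4 & A_5^4D_4 & D_4^6 & D_4^6\\ \hline\hline
\text{\rm classes} &1&1&1&2&1&1&1&1&1\\ \hline
\Delta^h & A_1^6 & A_2^3 & A_3^2 & A_6 & D_6 & E_6 & A_5A_2 & D_4A_2^2 & A_2^6\\ \hline
m(\Delta^h) &0&3&2&2&2&3&3&3&6
\end{array}
\end{equation}
Only in the last column does $h$ stabilize every component.
\end{prop}

\begin{proof}
We first find $\Delta$ and $\Delta^h$ by distributing the six fixed simple
roots among the orbits in \eqref{eq:fold}. If $\Delta$ has no component
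$D_4$, then $h$ moves three isomorphic components. By Niemeier's list,
$\Delta$ is then a power of
$X=A_1$, $A_2$, $A_3$, $A_4$, $A_6$, $A_8$, $D_6$, $D_8$, $E_6$, or $E_8$.
The stable components are fixed pointwise and have total rank $6$, so
$\rank X$ divides $6$. This gives the first six columns. If $\Delta$ has a
component $D_4$, then either $\Delta=A_5^4D_4$ and $6=5+1$, or
$\Delta=D_4^6$ and $6=4+1+1$ or $1+1+1+1+1+1$. This gives the last three
columns. The last row follows from Lemma~\ref{lem:A2}.

It remains to count the classes. If $\Delta\ne D_4^6$, then $G_1(L)$ has
order at most $2$ by \eqref{eq:groups}, and so is central in $H$. Each
element of order $3$ in $G_2(L)$ therefore has exactly one lift of order
$3$. So the classes of special elements correspond to the classes in
$G_2(L)$ of elements of order $3$ with a fixed point. These were counted in
\S\ref{subsec:niemeier}.

Let $\Delta=D_4^6$, and let $z$ generate $G_1(L)$. The special elements in
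the last column are $z$ and $z^{-1}$; in particular, $z$ acts by triality
on every component. Any other special element lifts a $3$-cycle of $\FS_6$
and is trivial on exactly one component.

Conversely, let $s$ be a $3$-cycle, and let $X$, $Y$, $Z$ be the components
that it fixes. The preimage of $\langle s\rangle$ in $H$ has order $9$,
contains $z$, and acts on $X$ through a group of order $3$. The kernel of
this action has order $3$ and does not contain $z$. Hence $s$ has a unique
lift $h(s,X)$ that is trivial on $X$, and this lift has order $3$. Since
$\FS_6$ is transitive on the pairs $(s,X)$, uniqueness shows that the
elements $h(s,X)$ form one conjugacy class.

Finally, put $h=h(s,X)$. The lifts $h$, $h(s,Y)$, $h(s,Z)$ are distinct,
because each is trivial on only one component. So the last two are $zh$
and $z^{-1}h$ in some order. Conjugation by a lift of the transposition
$(Y\,Z)$ fixes $h$ and interchanges the other two. It therefore sends $z$
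to $z^{-1}$, and the last column is also one class.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lat}.}\label{subsec:prooflat}

For $L=\Lambda$ the assertion is \eqref{eq:leech}, so let $L\neq\Lambda$.
By Lemma~\ref{lem:factor}, an admissible element is conjugate to some $hc$,
where $h\in H$ has order $3$ and $c$ is a $k$-fold rotation in $\Delta^h$.
If $h$ stabilized no component, we would have $\Delta^h=\emptyset$, $k=0$,
and $\rank L^{hc}=24/3=8$. So $h$ is special, and by \eqref{eq:rank} and
Lemma~\ref{lem:six},
\begin{equation}\label{eq:k}
\rank L^{hc}=12-2k,\qquad k\in\{0,3,6\},\qquad k\le m(\Delta^h).
\end{equation}
Conversely, every special $h$ and every such $k$ give an admissible
element.

The number $k$ and the class of $h$ in $H\cong\Aut L/W$ are invariants of
the conjugacy class of $hc$. We show that they determine it. This is clear
if $k=0$. If $k=m(\Delta^h)$, it follows from Lemma~\ref{lem:A2}, because
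$W(\Delta^h)$ commutes with $h$. By \eqref{eq:special}, the only other case
is $\Delta=D_4^6$, $h=z$, and $k=3$. Here $c$ is determined, up to
conjugation by $W(\Delta^z)$, by a choice of three of the six components.
The centralizer of $z$ in $H$ has index $2$ and contains $G_1(L)$, so it
induces $\FA_6$ on the components. It is thus transitive on these choices.

Table \eqref{eq:main} is now read off from \eqref{eq:special}: each class
of special elements contributes one class to $\CC_{12}$, one to $\CC_6$ if
$m(\Delta^h)\ge3$, and one to $\CC_0$ if $m(\Delta^h)=6$. The element $hc$
permutes the components as $h$ does, so it stabilizes all of them only if
$\Delta=D_4^6$.

For $L\ne\Lambda$, the table has six classes of rank $0$ or $6$ in all.
The elements $\sigma_1,\dots,\sigma_6$ lie in six different classes, since
they are distinguished by the lattice, by the rank, and by whether they
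move a component. So they represent all of these classes. \qed

\section{Review of the $\BZ_3$-orbifold construction.}\label{sec:orb}

Let $L$ be a Niemeier lattice, and let $\tau\in\Aut L$ have order $3$, with
$r=\rank L^\tau\in6\BZ$.

\subsection{Lattice VOAs and twisted modules.}

The material of this subsection is from \cite{Le,DL}; see also
\cite[\S2.1 and \S2.2]{SS}. In each VOA below, the weight one subspace is a
Lie algebra with bracket $[a,b]=a_0b$. It carries the invariant form given
by $a_1b=\pair{a}{b}\mathbf{1}$, which VOA automorphisms preserve. For the
lattice VOA,
\[
(V_L)_1=\Fh\oplus\bigoplus_{\alpha\in\Delta}\BC e^\alpha,
\qquad \Fh=L\otimes\BC,
\]
where $\Fh$ is a Cartan subalgebra on which the form is that of $L$. For a
suitable normalization of the vectors $e^\alpha$, $\alpha\in L$, the
isometry $\tau$ lifts to an automorphism of $V_L$ of order $3$ with
$e^\alpha\mapsto e^{\tau\alpha}$. We denote this lift by $\tau$ too.

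Put $\Fh_0=\Fh^\tau$. We say that a vector has \emph{charge}
$\lambda\in\Fh_0$ if the operator $x_0$ multiplies it by
$\pair{x}{\lambda}$ for all $x\in\Fh_0$. For $j=1,2$, the irreducible
$\tau^j$-twisted $V_L$-module has the form
\[
V_L(\tau^j)=\bigoplus_{d\in\frac13\BZ_{\ge0}}\
\bigoplus_{\lambda\in\pi_\tau(L)}F_d\otimes T_\lambda .
\]
Here each $T_\lambda$ is nonzero, and $\bigoplus_d F_d$ is the twisted Fock
space, for which $\dim F_{1/3}=(24-r)/2$. The summand
$F_d\otimes T_\lambda$ has charge $\lambda$ and weight
\begin{equation}\label{eq:wt}
\frac{24-r}{18}+d+\frac{\pair{\lambda}{\lambda}}{2}.
\end{equation}

\subsection{The orbifold and its Lie algebra.}\label{subsec:orb}

Let $V_L(\tau^j)_\BZ$ be the part of $V_L(\tau^j)$ of integral weight.

\begin{thm}[\cite{M}]
The $V_L^\tau$-module
$\tV_L^\tau=V_L^\tau\oplus V_L(\tau)_\BZ\oplus V_L(\tau^2)_\BZ$ is a
holomorphic, $C_2$-cofinite VOA of central charge $24$. It is a
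$\BZ_3$-graded simple current extension of $V_L^\tau$.
\end{thm}

It is well known that $\tV_L^\tau$ depends only on the conjugacy class of
$\tau$ in $\Aut L$; we recall the reason (cf.\ \cite{EMS}). Every isometry
of $L$ lifts to $V_L$. Two lifts of $\tau$ that fix $e^\alpha$ for all
$\alpha\in L^\tau$ differ by a character of $L$ that is trivial on
$L^\tau$. Such a character is $\psi\circ(1-\tau)$ for some
$\psi\in\Hom(L,\BC^\times)$, so the two lifts are conjugate by $\psi$.
Conjugate automorphisms of $V_L$ give isomorphic orbifolds, because a
simple current extension is determined by its module structure
\cite[Proposition~5.3]{DM2}.

Write
\[
\Fg=(\tV_L^\tau)_1=\Fg_0\oplus\Fg_1\oplus\Fg_2,\qquad
\Fg_0=(V_L^\tau)_1,\qquad \Fg_j=V_L(\tau^j)_1\quad(j=1,2).
\]
The $\BZ_3$-grading defines an automorphism $\phi$ of $\tV_L^\tau$, which
acts on $\Fg_j$ by $e^{2\pi\sqrt{-1}j/3}$. By \eqref{eq:wt}, $\tV_L^\tau$
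is of CFT type, so the following two results apply to $\Fg$.

\begin{thm}[{\cite[Theorem~3]{DM1}}]\label{thm:DM}
Let $V$ be a holomorphic, $C_2$-cofinite VOA of CFT type and central charge
$24$. Then $V_1$ is zero, abelian of dimension $24$, or semisimple of rank
at most $24$. In the second case $V\cong V_\Lambda$. Whenever $V_1$ has
rank $24$, we have $V\cong V_M$ for a Niemeier lattice $M$.
\end{thm}

\begin{lem}[{\cite[Lemma~8.1]{K}}]\label{lem:kac}
Let $\Fg$ be a semisimple or abelian Lie algebra with an automorphism
$\phi$ such that $\phi^3=1$. The centralizer in $\Fg$ of a Cartan
subalgebra of $\Fg^\phi$ is a Cartan subalgebra of $\Fg$.
\end{lem}

The reference treats simple $\Fg$. The abelian case and the case of three
cyclically permuted simple ideals are immediate, and the general case is a
direct sum of these.

\section{Identification of the VOA $\tV_L^\tau$.}\label{sec:voa}

\subsection{Main result of \S\ref{sec:voa}.}

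\begin{thm}[\cite{ISS}]\label{thm:voa}
Let $L$ be a Niemeier lattice, and let $\tau\in\Aut L$ have order $3$, with
$r=\rank L^\tau\in6\BZ$.
\begin{enumerate}[\rm(1)]
\item If $\tau\in W$, then $\tV_L^\tau\cong V_M$ for a Niemeier lattice $M$.
\item If $L=\Lambda$, then $r\in\{0,6,12\}$. For $r=0$, the element $\tau$
is conjugate to $\sigma_7$, and $(\tV_\Lambda^\tau)_1=\{0\}$. For $r=6$ or
$12$, we have $\tV_\Lambda^\tau\cong V_\Lambda$.
\item If $L\ne\Lambda$ and $\tau\notin W$, then $r\in\{0,6,12\}$. For $r=0$
or $6$, the VOA $\tV_L^\tau$ is isomorphic to one of the non-lattice VOAs
$\tV_L^{\sigma_i}$, $1\le i\le6$, of \cite{M,SS}. For $r=12$, we have
$\tV_L^\tau\cong V_L$.
\end{enumerate}
\end{thm}

\subsection{The case of rank $12$.}

The next proposition includes the Leech lattice, for which
$H=\Aut\Lambda$.

\begin{prop}\label{prop:twelve}
If $\tau\in H$ has order $3$ and $\rank L^\tau=12$, then
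$\tV_L^\tau\cong V_L$.
\end{prop}

\begin{proof}
The Lie algebra $\Fg_0$ is spanned by $\Fh_0$ and the nonzero vectors
$e^\alpha+e^{\tau\alpha}+e^{\tau^2\alpha}$, $\alpha\in\Delta$. Such a
vector has charge $\pi_\tau(\alpha)$, which is nonzero by \eqref{eq:base}.
So $\Fh_0$ is a Cartan subalgebra of $\Fg_0$, and the set of nonzero
charges in $\Fg_0$ is $\pi_\tau(\Delta)$.

By \eqref{eq:wt}, each of $\Fg_1$ and $\Fg_2$ is the sum of the spaces
$F_d\otimes T_\lambda$ with $d+\pair{\lambda}{\lambda}/2=1/3$. Hence all
its charges have norm at most $2/3$, and its part of charge zero has
dimension at least $\dim F_{1/3}=6$. Let $\Ft$ be the part of $\Fg$ of
charge zero. By Lemma~\ref{lem:kac} it is a Cartan subalgebra, and
$\dim\Ft\ge12+6+6=24$. Theorem~\ref{thm:DM} now gives
$\tV_L^\tau\cong V_M$ for a Niemeier lattice $M$.

Let $\Gamma\subset\Ft$ be the root system of $(\Fg,\Ft)$, where $\Ft^*$ is
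identified with $\Ft$ by the form. Cartan subalgebras are conjugate under
inner automorphisms, which preserve the form. So $\Gamma$ is isometric to
the root system of $M$, and its roots have norm $2$. The automorphism
$\phi$ preserves $\Ft$ and $\Gamma$, and $\Ft^\phi=\Ft\cap\Fg_0=\Fh_0$.
Thus a root vector $x$ for $\beta\in\Gamma$ has charge $\pi_\phi(\beta)$.
This charge is nonzero because $x\notin\Ft$. By \eqref{eq:base}, $\phi$
preserves a base of $\Gamma$.

The set of nonzero charges in $\Fg$ is therefore $\pi_\phi(\Gamma)$, and we
claim that all of them occur in $\Fg_0$. If $\phi\beta\ne\beta$, then
$x+\phi x+\phi^2x$ is a nonzero vector of $\Fg_0$ with charge
$\pi_\phi(\beta)$. If $\phi\beta=\beta$, then the line $\BC x$ is stable
under $\phi$, and so lies in some $\Fg_j$. Its charge $\beta$ has norm
$2>2/3$, which forces $j=0$.

We conclude that
\[
\pi_\phi(\Gamma)=\pi_\tau(\Delta)\quad\text{in }\Fh_0 .
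\]
The forms of $V_L$ and $\tV_L^\tau$ agree on $\Fh_0$, since both VOAs
contain $V_L^\tau$. So $\Gamma\cong\Delta$ by Lemma~\ref{lem:unfold}, and
hence $M\cong L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:voa}.}

(1) Here $L\ne\Lambda$, so $(V_L)_1$ is semisimple of rank $24$. The lift
$\tau$ acts on $\Fh$ as an element of the Weyl group, so it is an inner
automorphism of $(V_L)_1$. Having finite order, it lies in a maximal torus
of the adjoint group, and hence fixes a Cartan subalgebra pointwise. Thus
$\Fg_0$ has a Cartan subalgebra of dimension $24$. By Lemma~\ref{lem:kac},
$\Fg$ has rank at least $24$, and Theorem~\ref{thm:DM} gives the
assertion.

(2) The possible ranks, and the uniqueness of the class with $r=0$, are
given by \eqref{eq:leech}. Since $\Lambda$ has no roots, $\Fg_0=\Fh_0$. If
$r=0$, then $\Fg_0=\{0\}$ and all weights \eqref{eq:wt} are at least $4/3$,
so $\Fg=\{0\}$. If $r=6$, then \eqref{eq:wt} shows that $\Fg_1$ and $\Fg_2$
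have charge zero. So $\Fh_0$ is a nonzero central subalgebra of $\Fg$, and
$\tV_\Lambda^\tau\cong V_\Lambda$ by Theorem~\ref{thm:DM}. If $r=12$, apply
Proposition~\ref{prop:twelve}.

(3) By Theorem~\ref{thm:lat} we have $r\ne18$, and $\tau$ is conjugate to
one of $\sigma_1,\dots,\sigma_6$ if $r=0$ or $6$. If $r=12$, then $k=0$ in
\eqref{eq:k}, so $\tau$ is conjugate to an element of $H$, to which
Proposition~\ref{prop:twelve} applies. Since conjugate elements give
isomorphic orbifolds (\S\ref{subsec:orb}), the proof is complete. \qed

{\small
\begin{thebibliography}{ATLAS}

\bibitem[ATLAS]{ATLAS}
J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, and R.A. Wilson,
Atlas of finite groups, Oxford University Press, 1985.

\bibitem[B]{B}
R.E. Borcherds, The Leech lattice,
{\it Proc. Roy. Soc. London Ser. A} {\bf 398} (1985), 365--376.

\bibitem[Bo]{Bo}
N. Bourbaki, Lie groups and Lie algebras, Chapters 4--6, Springer, 2002.

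\bibitem[C]{C}
R.W. Carter, Conjugacy classes in the Weyl group,
{\it Compositio Math.} {\bf 25} (1972), 1--59.

\bibitem[Ch]{Ch}
G. Chenevier, The characteristic masses of Niemeier lattices,
arXiv:2002.03707.

\bibitem[CS]{CS}
J.H. Conway and N.J.A. Sloane, Sphere packings, lattices and groups,
third edition, Springer, 1999.

\bibitem[DL]{DL}
C. Dong and J. Lepowsky, The algebraic structure of relative twisted
vertex operators, {\it J. Pure Appl. Algebra} {\bf 110} (1996), 259--295.

\bibitem[DM1]{DM1}
C. Dong and G. Mason, Holomorphic vertex operator algebras of small
central charge, {\it Pacific J. Math.} {\bf 213} (2004), 253--266.

\bibitem[DM2]{DM2}
C. Dong and G. Mason, Rational vertex operator algebras and the effective
central charge, {\it Int. Math. Res. Not.} (2004), 2989--3008.

\bibitem[EMS]{EMS}
J. van Ekeren, S. M\"oller, and N.R. Scheithauer, Construction and
classification of holomorphic vertex operator algebras,
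{\it J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

\bibitem[HM]{HM}
G. H\"ohn and S. M\"oller, Systematic orbifold constructions of
Schellekens' vertex operator algebras from Niemeier lattices,
arXiv:2010.00849.

\bibitem[ISS]{ISS}
M. Ishii, D. Sagaki, and H. Shimakura, Automorphisms of Niemeier lattices
for Miyamoto's $\BZ_3$-orbifold construction, arXiv:1402.0143.

\bibitem[K]{K}
V.G. Kac, Infinite-dimensional Lie algebras, third edition,
Cambridge University Press, 1990.

\bibitem[LS]{LS}
C.H. Lam and H. Shimakura, Reverse orbifold construction and uniqueness of
holomorphic vertex operator algebras, arXiv:1606.08979.

\bibitem[Le]{Le}
J. Lepowsky, Calculus of twisted vertex operators,
{\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 82} (1985), 8295--8299.

\bibitem[M]{M}
M. Miyamoto, A $\BZ_3$-orbifold theory of lattice vertex operator algebra
and $\BZ_3$-orbifold constructions, {\it in} ``Symmetries, Integrable
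Systems and Representations'', Springer Proc. Math. Stat. {\bf 40},
Springer, 2013, 319--344.

\bibitem[Mo]{Mo}
G. Mongardi, Towards a classification of symplectic automorphisms on
manifolds of $K3^{[n]}$ type, arXiv:1405.3232.

\bibitem[SS]{SS}
D. Sagaki and H. Shimakura, Application of a $\BZ_3$-orbifold construction
to the lattice vertex operator algebras associated to Niemeier lattices,
{\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 1621--1646;
arXiv:1302.4826.

\bibitem[V]{V}
R. Volpato, Monstrous parafermionic defects and other non-invertible
symmetries in chiral CFTs, arXiv:2609.03043.

\end{thebibliography}
}

\end{document}
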